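\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hu}{\hat u}

\title{The cost of unknown heterogeneity and minimax weighted means in meta-analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random-effects model of meta-analysis, the minimax loss of efficiency caused by the unknown heterogeneity variance is determined up to absolute constants, for any number of studies and any within-study variances. It is attained by a simple penalization of the restricted likelihood. The DerSimonian--Laird, Paule--Mandel, Hedges, maximum likelihood and restricted maximum likelihood procedures all miss it by unbounded factors. Full efficiency is asymptotically attainable if and only if the largest fixed-effect weight tends to zero. The order of the minimax $R$-risk is also found, and sharp constants are obtained under a Lindeberg-type condition. The main theorem holds for estimation and prediction in linear mixed models with one unknown variance component.
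\end{abstract}

\section{Efficiency in meta-analysis: Random-effects model with arbitrary uncertainties}\label{in}

Suppose that $n\ge2$ studies report the values
\[
x_i=\mu+\xi_i+e_i,\qquad \xi_i\sim N(0,\tau^2),\quad e_i\sim N(0,s_i^2),
\]
where all $\xi$'s and $e$'s are independent. The uncertainties $0<s_1\le\dots\le s_n$ are given, and we call them the design. The mean $\mu$ and the heterogeneity variance $v=\tau^2\ge0$ are unknown. Knowledge of $v$ would allow the use of $\hat\mu_v=\sum_i\omega_i(v)x_i$, where
\begin{equation}\label{or}
\omega_i(v)=\frac{V(v)}{v+s_i^2},\qquad
V(v)=\operatorname{Var}(\hat\mu_v)=\Bigl[\sum_i\frac1{v+s_i^2}\Bigr]^{-1}.
\end{equation}
In applications $v$ is replaced by the DerSimonian--Laird \cite{dl}, Paule--Mandel \cite{pm} or Hedges estimator, or by the maximum likelihood or restricted maximum likelihood (REML) estimator.

Two questions arise: how much efficiency must be lost because $v$ is unknown, and which procedure loses no more than that. They concern the number
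\begin{equation}\label{rho}
\rho=\inf_\delta\sup_{\mu,v}\frac{E(\delta-\mu)^2}{V(v)}-1,
\end{equation}
the infimum being over all estimators $\delta$.

The available answers are mostly asymptotic or numerical. Kackar and Harville \cite{kh} approximated the excess variance of a plug-in estimator. Such approximations are justified for large $n$ under regularity conditions on the design \cite{pr,djr}; see also \cite{zd} for the asymptotic theory of the DerSimonian--Laird procedure. Comparisons of the competing rules rest largely on simulation \cite{jbb,la}. Exact efficiency bounds for particular generalized least squares estimators in other covariance models are collected in \cite{kk}.

The closest work is that of Rukhin \cite{ru14}, who questioned the plug-in tradition and recast the problem in decision-theoretic terms. He found a canonical form of the restricted likelihood and introduced the $R$-risk. For $n>3$ he placed its minimax value between $2/(n-1)$ and $1$, and he identified the lower end as the value for coalescing uncertainties. Two studies are treated in \cite{ru12}, and minimax estimation of $\tau^2$ itself in \cite{ru15}. To our knowledge, the order of $\rho$ and that of the minimax $R$-risk have not been known for a general design.

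This paper finds both, with constants that depend neither on $n$ nor on the design. The order of $\rho$ is attained by $\hat\mu_{\hu}$, where $\hu$ minimizes
\begin{equation}\label{pen}
\sum_i\frac{(x_i-\hat\mu_u)^2}{u+s_i^2}+\sum_i\log(u+s_i^2)-3\log\sum_i\frac1{u+s_i^2},\qquad u\ge0 .
\end{equation}
In place of $-3$, REML has the coefficient $+1$ and maximum likelihood has $0$. Thus the plug-in principle is sound up to a constant factor, although none of the customary values to be plugged in is uniformly adequate. The role of the design is governed by the largest fixed-effect weight $\omega=\omega_1(0)$. If $\omega\le3/4$, the largest value of the Kackar--Harville term gives the order of $\rho$ in every finite sample. If $\omega>3/4$, an additional cost appears, which may be as large as $\log[1/(1-\omega)]$.

Section \ref{main} states a general minimax theorem, and Section \ref{meta} evaluates it for the common mean. The $R$-risk and the sharp constants are the subjects of Sections \ref{rr} and \ref{sharp}. Section \ref{exa} exhibits designs in which the traditional procedures fail. The proofs of the theorems are in the Appendix.

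\section{Minimax estimation of the mean}

\subsection{Canonical form and regret}\label{can}

It costs nothing to consider the mixed model
\[
x=X\beta+\xi+e,\qquad \xi\sim N_n(0,vG),\quad e\sim N_n(0,S).
\]
Here $\xi$ and $e$ are independent, $G$ and $S$ are known positive definite matrices, and $X$ has full column rank $n-m$, $m\ge1$. The target is $\mu=l_1^\T\beta+l_2^\T\xi$ with $l_1\ne0$. This setting includes meta-regression, network meta-analysis with a common heterogeneity variance, and prediction in the Fay--Herriot model.

The following reduction is that of \cite{ru14} in the case of a common mean. Choose an $n\times m$ matrix $A$ such that
\[
A^\T X=0,\qquad A^\T GA=I_m,\qquad A^\T SA=\operatorname{diag}(t_1,\dots,t_m),\quad 0<t_1\le\dots\le t_m .
\]
The coordinates of $y=A^\T x$ are independent, $y_j\sim N(0,v+t_j)$. Their joint density $p_v$ is the restricted likelihood. Let $\bar x=c^\T x$, where $X^\T c=l_1$ and $A^\T G(c-l_2)=0$. In Section \ref{in} this is the sample mean. The covariance of $\bar x-\mu$ with $y$ equals $A^\T Sc$ for all $v$, and after a change of signs we write its coordinates as $\sqrt{b_j}\ge0$. With $W_j(v)=(v+t_j)^{-1}$, the best linear unbiased rule and its mean squared error are
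\begin{equation}\label{blue}
\hat\mu_v=\bar x-\sum_j\sqrt{b_j}\,W_j(v)y_j,\qquad
V(v)=E_v(\bar x-\mu)^2-\sum_jb_jW_j(v).
\end{equation}
The error $\hat\mu_v-\mu$ is independent of $y$. Since $E_v(\bar x-\mu)^2$ is affine in $v$, the positive function $V$ is concave. We assume that not all $b_j$ vanish, as otherwise $\bar x$ is optimal.

Define the regret of an estimator, and the minimax value relative to a positive function $g$, by
\[
r(\delta,v)=\sup_\beta E_{\beta,v}(\delta-\mu)^2-V(v),\qquad
\rho(g)=\inf_\delta\sup_{v\ge0}\frac{r(\delta,v)}{g(v)} .
\]
Thus $\rho=\rho(V)$. The hardest problem in which $v$ is known to take one of two values has the minimax value
\[
\rho_2(g)=\sup_{u<v}\,\inf_\delta\,\max\Bigl\{\frac{r(\delta,u)}{g(u)},\frac{r(\delta,v)}{g(v)}\Bigr\}\le\rho(g).
\]

We also need the functions
\[
I(v)=\sum_jW_j(v)^2,\qquad \sigma(v)=I(v)^{-1/2},\qquad
\ell(v)=\frac{\sum_jb_jW_j(v)^3}{I(v)},
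\]
and we put $\sigma_0=\sigma(0)$. The Fisher information about $v$ is $I(v)/2$, and $2\ell(v)$ is the Kackar--Harville approximation to the regret of REML.

\subsection{Penalized restricted likelihood and the minimax value}\label{main}

Let $g$ be positive and concave on $[0,\infty)$. Then $g(v)$ is nondecreasing and $g(v)/v$ is nonincreasing. Fix $a>1$, and put
\begin{equation}\label{est}
\delta_g=\hat\mu_{\hu},\qquad \hu=\text{the smallest maximizer of }\ p_u(y)\,g(u)^{-a},\quad u\ge0.
\end{equation}
The maximum exists because the criterion is upper semicontinuous and vanishes at infinity. For $g=V$ and $a=2$ this is (\ref{pen}). Adjusted likelihoods are familiar in this area \cite{ll,crc}, where they serve to keep the estimate away from zero. The present penalty works in the opposite direction.

The notation $\lesssim$, $\gtrsim$, $\asymp$ refers to inequalities whose constants depend only on $a$. They are absolute constants once $a=2$ is chosen.

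For $0<\theta\le1/2$ and $\lambda_j=v/t_j$, let $J_\theta(v)=M_\theta(v)\Pi_\theta(v)$, where
\[
M_\theta(v)=\sum_j\frac{b_j\lambda_j^2}{(v+t_j)(1+\theta\lambda_j)},\qquad
\Pi_\theta(v)=\prod_j\frac{\exp\{\theta\lambda_j/(2+2\lambda_j)\}}{\sqrt{1+\theta\lambda_j}} .
\]
Finally, define
\[
\Lambda=2+\log\frac{g(\sigma_0)}{g(0)},\qquad
K=\sup_v\frac{\ell(v)}{g(v+\sigma_0)},\qquad
J=\sup_v\frac{J_{1/\Lambda}(v)}{g(v)} .
\]

\begin{them}\label{t1}
For every model of Section \ref{can} and every positive concave function $g$,
\[
\rho_2(g)\asymp\rho(g)\asymp\sup_v\frac{r(\delta_g,v)}{g(v)}\asymp K+J .
\]
Moreover, $J\le3\Lambda^2K$.
\end{them}

Thus, up to a constant factor, a concave function bounds the regret of some estimator if and only if $K+J\lesssim1$. The term $K$ is the cost of local uncertainty about $v$. The term $J$ is the cost of being very accurate at $v=0$, and it matters only when $g(0)$ is much smaller than $g(\sigma_0)$. The choice $g=V$ gives the relative efficiency, and $g\equiv1$ gives the additive regret. A function with a jump at zero describes the trade-off between the fixed-effect and random-effects models, in the spirit of \cite{bi}.

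Reduction to a hardest small subproblem is a familiar idea for linear functionals \cite{do}. Here it holds in a curved exponential family, uniformly in the dimension and in the spread of the $t_j$.

\subsection{The common mean and the largest weight}\label{meta}

Return to the model of Section \ref{in}. With $\Omega_k=\sum_i\omega_i(v)^k$, put
\[
\kappa(v)=\frac{\Omega_3-\Omega_2^2}{\Omega_2-2\Omega_3+\Omega_2^2},\qquad \kappa^*=\sup_v\kappa(v).
\]
It is shown in the Appendix that $\kappa=\ell/V$. Also let $S_k=\sum_{i\ge k}s_i^{-2}$, with $S_3=0$ if $n=2$, and define
\[
N(v)=\sum_i\frac v{v+s_i^2},\qquad \Lambda_1=\log\frac1{1-\omega},\qquad
\Psi=\sup_{u>0}\frac{N(\Lambda_1u)}{\sqrt{(1+uS_2)(1+uS_3)}} .
\]

\begin{them}\label{t2}
For every $n\ge2$ and every design, $\sup_vr(\delta_V,v)/V(v)\asymp\rho$, and the following statements hold.
\begin{enumerate}
\item[(a)] If $\omega\le3/4$, then $\rho\asymp\kappa^*\le16\,\omega$.
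\item[(b)] If $\omega>3/4$, then $\rho\asymp\Psi$, and $1\lesssim\Psi\le\min(n,2+\Lambda_1)$.
\item[(c)] Always $\rho\le n-1$, and $\rho\to n-1$ as $s_1\to0$ with the other uncertainties fixed.
\item[(d)] There is an absolute constant $\omega_0>0$ such that REML also attains the order of $\rho$ whenever $\omega\le\omega_0$.
\end{enumerate}
\end{them}

In particular, unless one study carries more than three quarters of the fixed-effect weight, the estimator (\ref{pen}) satisfies
\[
\operatorname{Var}(\hat\mu_{\hu})\le(1+C\omega)V(\tau^2)\qquad\text{for all }\tau^2\ge0,
\]
with an absolute constant $C$. At the other extreme, (c) says that when one study is precise enough, discarding all the others is nearly minimax.

A logarithmic price of adaptation is known from the work of Lepskii \cite{le} and of Brown and Low \cite{bl}. The ratio criterion (\ref{rho}) is akin to those of Tsybakov \cite{ts} and of Armstrong, Kline and Sun \cite{aks}, who combine an unbiased estimator with a precise but possibly biased one. Part (b) shows how this price depends on the entire design.

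\begin{cor}\label{c1}
Along any sequence of designs with $n\to\infty$, there are estimators whose efficiency relative to $\hat\mu_{\tau^2}$ tends to one uniformly in $(\mu,\tau^2)$ if and only if $\omega\to0$. In that case REML and (\ref{pen}) both have this property.
\end{cor}

\subsection{$R$-risk}\label{rr}

The $R$-risk of \cite{ru14}, a relative of the savings loss of Efron and Morris \cite{em}, is $r(\delta,v)/g_R(v)$, where
\[
g_R(v)=E_v(\bar x-\mu)^2-V(v)=\sum_jb_jW_j(v).
\]
This function is decreasing, so Theorem \ref{t1} does not apply. Put $\nu_j=\sum_k[2t_j/(t_j+t_k)]^2$, which measures the number of contrasts carrying information about $W_j$.

\begin{them}\label{t3}
For every model of Section \ref{can},
\[
\rho(g_R)\asymp K_R:=\sup_v\frac{\sum_jb_jW_j(v)^3}{\sum_jW_j(v)^2\,\sum_jb_jW_j(v)} .
\]
With a suitable absolute constant $\nu_0$, this order is attained by
\[
\bar x-\sum_{j:\,\nu_j\ge\nu_0}\sqrt{b_j}\,W_j(\hu)\,y_j,
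\]
where $\hu$ is the REML estimator.
\end{them}

For the common mean, $1/(n-1)\le K_R\le(s_n/s_1)^4/(n-1)$, since $s_1^2\le t_j\le s_n^2$. So the order $1/n$ expected in \cite{ru14} for nearly equal uncertainties persists whenever $s_n/s_1$ is bounded. It does not persist in general, as Section \ref{exa} shows.

\subsection{Sharp constants}\label{sharp}

\begin{them}\label{t4}
Consider a sequence of models in which $\sigma_0/t_1\to0$.
\begin{enumerate}
\item[(a)] If the functions $g$ are positive and concave, and $g(\sigma_0)/g(0)\to1$, then $\rho(g)\sim2\sup_v\ell(v)/g(v)$. The estimator $\delta_g$ attains this value asymptotically.
\item[(b)] One has $\rho(g_R)\sim2K_R$, and REML attains this value asymptotically.
\end{enumerate}
For the common mean and $g=V$, all these hypotheses hold if $\sum_i(s_1/s_i)^4\to\infty$. Then $\rho\sim2\kappa^*$.
\end{them}

\section{Example: Two distinct uncertainties}\label{exa}

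Let $k$ studies have variance $s^2<1$, and let the other $n-k$ have variance $1$. As in \cite[Section 3]{ru14}, exactly one contrast, $y_*$, has a nonzero coefficient $b$, and for it
\[
t=\frac{(n-k)s^2+k}{n},\qquad b=\frac{k(n-k)(1-s^2)^2}{n^3}.
\]
Of the other $t_j$, $k-1$ are equal to $s^2$ and $n-k-1$ are equal to $1$.

If $k=1$ and $ns^2<1/3$, Theorem \ref{t2}(b) gives $\rho\asymp\min\{n,\log[1/(ns^2)]\}$. If $k=1$ and $s^2=1/n$, then $K_R\ge t^{-2}/(t^{-2}+n-2)\gtrsim1$. In the latter design no estimator improves on the maximal $R$-risk of the sample mean by more than a constant factor, however large $n$ is.

\begin{prp}\label{p1}
\textup{(a)} Let $1\le k\le\sqrt n$ and $s^2=k/n$. Then $\rho\lesssim1/k$ and $\operatorname{Var}(\bar x)\le2V(v)$ for all $v$. For all large $n$, the DerSimonian--Laird, Paule--Mandel and Hedges estimators of $\mu$ satisfy
\[
r(\delta,v)/V(v)\gtrsim\sqrt n/k\qquad\text{at }v=n^{-1/2}.
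\]

\textup{(b)} Let $k\in\{1,2\}$ and $n=k+1$, so that $\rho\le2$. Let $\delta$ be defined by (\ref{est}) with $g=V$, but with an exponent $a\ge0$ such that $a_k=a+(k-1)/2<1$. Then
\[
r(\delta,0)/V(0)\ge(s^2)^{a_k-1+o(1)}\to\infty\qquad\text{as }s\to0 .
\]
\end{prp}

For $k\approx n^{1/4}$, part (a) gives designs in which full efficiency is attainable while the efficiency of all three moment procedures tends to zero. In part (b), REML corresponds to $a=0$ and maximum likelihood to $a=1/2$, so both fail. The case $k=2$ shows that REML can fail even when $\omega<1/2$. The case $k=1$ shows that no exponent $a<1$ can be allowed in Theorem \ref{t1}.

\begin{proof}
(a) Here $\omega\le\min(1/k,2/3)$, so Theorem \ref{t2}(a) applies. The bound for $\bar x$ follows from $V(v)^{-1}\le2n/(1+v)$.

Put $Q=\sum_jy_j^2/t_j$. The first two estimators of $\tau^2$ vanish when $Q\le n-1$, and the third vanishes when $\sum y_j^2\le\sum t_j$ \cite[Section 2.1]{ru14}. Since $t_j\le1$ and $\sum t_j\ge n-k-1$, all three vanish when $Q\le n-2\sqrt n$. Hence, by Lemma \ref{l1} of the Appendix,
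\[
r(\delta,v)\ge\frac{bv^2}{t^2(v+t)}\,P^*(Q\le n-2\sqrt n),
\]
where $P^*$ is the law under which $y_*^2/(v+t)$ is $\chi^2_3$ instead of $\chi^2_1$.

Let $v=n^{-1/2}$. The $k$ terms of $Q$ with $t_j<1$ have a total $P^*$-mean of at most $(k+2)(1+vn/k)\le6\sqrt n$. Their sum is therefore at most $12\sqrt n$ with probability at least $1/2$. The remaining terms form an independent variable $(1+v)\chi^2_{n-k-1}$. By the central limit theorem, it is at most $n-14\sqrt n$ with probability bounded away from zero. It remains to note that $t\le2k/n\le2v$, $b\gtrsim k/n^2$ and $V(v)\le2/n$.

(b) As $s\to0$, $V(0)\asymp s^2$, while $t$ and $b$ have positive limits. If $k=2$, condition on the event that the other contrast is at most $1$ in absolute value. Its density is at most $1/s$ for every $u$. For fixed $0<u_0<u_1$, the ratio of the criterion (\ref{est}) at $u_1$ to its supremum over $[0,u_0]$ is at least
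\[
c(u_0,u_1)\,s^{2a_k}\exp\{y_*^2[(u_0+t)^{-1}-u_1^{-1}]/2\}.
\]
Given $a'>a_k$, take $u_0$ and $1/u_1$ small. Then for small $s$ the inequality $y_*^2/t\ge2a'\log(1/s^2)$ forces $\hu>u_0$. At $v=0$ this event has probability $(s^2)^{a'+o(1)}$. On it the loss $by_*^2[t^{-1}-(\hu+t)^{-1}]^2$ is bounded away from zero.
\end{proof}

\section{Conclusions}

The cost of unknown heterogeneity can be read from the reported uncertainties before the effects are seen. A large number of studies does not make this cost negligible unless the largest weight is also small. Under that condition REML is adequate, while the moment estimators need not be. Without it REML too can be arbitrarily inefficient, and changing one coefficient in the likelihood repairs it for all designs at once.

The absolute constants produced by our proofs are far from optimal, and sharp values are obtained only in Theorems \ref{t2}(c) and \ref{t4}. The exact finite-sample minimax rule and the boundary exponent $a=1$ remain open. Normality and known uncertainties are assumed throughout.

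\appendix
\section{Appendix}

\subsection{Reduction and two-point bounds}

Put $L(u,v)=\sum_jb_jy_j^2[W_j(u)-W_j(v)]^2$. This loss increases as $u$ moves away from $v$.

\begin{lem}\label{l1}
For every estimator there is one of the form $\delta=\bar x-\sum_j\sqrt{b_j}\,w_jy_j$, with $w_j=w_j(y_1^2,\dots,y_m^2)$, whose regret is no larger at any $v$. For such $\delta$,
\begin{equation}\label{reg}
r(\delta,v)=\sum_jb_jE_v\,y_j^2[w_j-W_j(v)]^2 .
\end{equation}
In particular, $r(\hat\mu_{\hu},v)=E_vL(\hu,v)$ if $\hu$ depends only on the $y_j^2$. For any positive $g$, any $u<v$ and any $0<\alpha<1$,
\begin{equation}\label{two}
\rho_2(g)\ge\int L(u,v)\Bigl[\frac{g(u)}{\alpha p_u}+\frac{g(v)}{(1-\alpha)p_v}\Bigr]^{-1}\dd y .
\end{equation}
\end{lem}

\begin{proof}
We use the Hunt--Stein argument. Suppose that an estimator $\delta$ has finite regret at some $v_0$. Let $\delta_T(x)$ be the average of $\delta(x+X\gamma)-l_1^\T\gamma$ over $\gamma\in[-T,T]^{n-m}$. By Jensen's inequality, $r(\delta_T,\cdot)\le r(\delta,\cdot)$, and $\delta_T$ is bounded in $L^2(P_{0,v_0})$. A fixed shift of the cube changes $\delta_T$ by $O(1/T)$ in this norm. So a weak limit point as $T\to\infty$ is equivariant, that is, of the form $\bar x-f(y)$. By the lemmas of Mazur and Fatou it inherits the bounds on the regret.

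By independence, its regret is $E_v[f-\sum_j\sqrt{b_j}W_j(v)y_j]^2$. The functions that are odd in $y_j$ and even in the other coordinates form orthogonal subspaces for different $j$. The projections onto them are signed averages over sign changes, and do not depend on $v$. Projecting $f$ gives (\ref{reg}). To get (\ref{two}), average the two normalized regrets with weights $\alpha$ and $1-\alpha$, and minimize over each $w_j$ pointwise.
\end{proof}

When $v$ is the true value, write $z_j=y_j^2W_j(v)\sim\chi_1^2$ and $Z(u)=p_u/p_v$. Under the law $\mathrm{d}P_v^{(j)}=z_j\dd P_v$, the variable $z_j$ is $\chi_3^2$ and the other $z$'s are unchanged. Define
\[
\lambda_j=\lambda_j(u)=|u-v|\,W_j(u\wedge v),\qquad \eta_j=\frac{\lambda_j}{1+\lambda_j},
\]
\begin{equation}\label{B}
B(u)=\sum_j[\log(1+\lambda_j)-\eta_j]=\int_{u\wedge v}^{u\vee v}(s-u\wedge v)I(s)\dd s .
\end{equation}
Then $\sum\eta_j^2\le2B\le\sum\lambda_j^2$. For $u<v$,
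\begin{equation}\label{LZ}
L(u,v)=\sum_jb_jW_j(v)\lambda_j^2z_j,\qquad
2\log Z(u)=B(u)-U(u),\qquad U(u)=\sum_j(\lambda_jz_j-\eta_j).
\end{equation}
It follows that
\begin{equation}\label{JE}
J_\theta(v)=E_v\bigl[L(0,v)e^{-\theta U(0)/2}\bigr].
\end{equation}
Each factor of $\Pi_\theta$ decreases in $\lambda_j$ and is at most $1$.

Let $\ell^*(u)$ be the maximum of $\ell$ between $u$ and $v$. Taylor's formula for $\sum b_jW_j$, whose second derivative is $2I\ell$, gives
\begin{equation}\label{tay}
(u-v)^2\sum_jb_jW_j(u\wedge v)W_j(u\vee v)^2
=2\int_{u\wedge v}^{u\vee v}(s-u\wedge v)I(s)\ell(s)\dd s\le2\ell^*(u)B(u).
\end{equation}
Since $\sigma W_1$ is nonincreasing, we also have
\begin{equation}\label{sig}
0\le\sigma'=\sigma^3\sum_jW_j^3\le\sigma W_1\le\sigma_0/t_1\le1,\qquad\text{so that}\qquad\sigma(u)\le\sigma_0+u .
\end{equation}

\begin{lem}\label{l2}
For every positive $g$ and every $u\ge0$, $\rho_2(g)\gtrsim\ell(u)/\max\{g(u),g(u+\sigma(u))\}$.
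\end{lem}

\begin{proof}
Take $v=u+\sigma(u)$, so that $\sum\lambda_j^2=1$. Under each $P_v^{(j)}$, the variable $2\log Z(u)$ has mean at least $-5/2$ and variance at most $6$. By Cantelli's inequality it exceeds $-5$ with probability at least $1/2$. With $\alpha=1/2$, (\ref{two}) gives
\begin{equation}\label{two2}
\rho_2(g)\ge\tfrac14E_v\bigl[L(u,v)\min\{1/g(v),\,Z(u)/g(u)\}\bigr].
\end{equation}
It remains to observe that $\sum b_jW_j(v)\lambda_j^2\ge\ell(u)/2$.
\end{proof}

\subsection{A maximal inequality for the restricted likelihood}

The next lemma is the main tool. Control of likelihood ratios through their fractional powers is classical \cite{ih}. The point here is that the bound includes the loss and does not depend on the model.

\begin{lem}\label{l3}
Fix $v\ge0$ and $0<\theta<1$, and put $\psi(u)=-\log E_vZ(u)^\theta$. Then $\psi\asymp B$, and
\[
\Xi=\sup_{u\ne v}\frac{L(u,v)\,Z(u)^\theta e^{\psi(u)/2}}{\ell^*(u)\sqrt{\psi(u)}}
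\qquad\text{satisfies}\qquad E_v\Xi\lesssim1 .
\]
The constants depend only on $\theta$.
\end{lem}

\begin{proof}
For $u<v$,
\begin{equation}\label{psi}
\psi(u)=\tfrac12\sum_j[\log(1+\theta\lambda_j)-\theta\log(1+\lambda_j)].
\end{equation}
For $u>v$ the same formula holds with $1-\theta$ in place of $\theta$. The summands here and in (\ref{B}) are positive continuous functions of $\lambda_j>0$, of order $\lambda_j^2$ at zero and $\log\lambda_j$ at infinity. Hence $\psi\asymp B$.

Put $d=|u-v|\sqrt{I(u)}$. Differentiation gives
\[
\psi'(u)=\tfrac12\theta(1-\theta)(u-v)\sum_jW_j(u)W_j(\theta v+(1-\theta)u).
\]
The last factor is at least $W_j(u)/(1+d)$, so $|\psi'|\gtrsim d^2/[|u-v|(1+d)]$. If $d\le1/2$, then $\lambda_j\le2|u-v|W_j(u)$ and $B\le2d^2$. Thus $\min(1,\psi)\lesssim d^2/(1+d)^2$ in all cases, and
\begin{equation}\label{dpsi}
\psi\,\frac{1+d}{|u-v|}\lesssim(1+\psi)|\psi'| .
\end{equation}

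Let $F(u)=L(u,v)Z(u)^\theta e^{\psi(u)/2}$. Since $F(v)=0$ and $\ell^*\sqrt\psi$ increases away from $v$,
\begin{equation}\label{int}
\Xi\le\int_0^\infty\frac{|F'(u)|}{\ell^*(u)\sqrt{\psi(u)}}\dd u .
\end{equation}
For fixed $u$, let $\tilde E$ refer to the law $Z(u)^\theta e^{\psi(u)}\dd P_v$. Under it the $y_j$ are independent centered normal variables with precisions $\theta W_j(u)+(1-\theta)W_j(v)$. By (\ref{tay}) and Minkowski's inequality,
\[
(\tilde EL^2)^{1/2}\le\sqrt3\,\tilde EL\lesssim\ell^*\psi .
\]
The variable
\[
\theta(\log Z)'=\tfrac\theta2\sum_j[y_j^2W_j(u)^2-W_j(u)]
\]
has $\tilde E$-mean $-\psi'$ and variance at most $I(u)/2$. The logarithmic derivative in $u$ of the $j$th term of $L$ is $2W_j(u)/[(u-v)W_j(v)]$, so that $|L'|\le2L(1+d)/|u-v|$. By the Cauchy--Schwarz inequality and (\ref{dpsi}),
\begin{align*}
E_v|F'|&=e^{-\psi/2}\,\tilde E\,\bigl|L'+L[\theta(\log Z)'+\psi'/2]\bigr|\\
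&\lesssim e^{-\psi/2}\ell^*\psi\Bigl(\frac{1+d}{|u-v|}+|\psi'|\Bigr)
\lesssim e^{-\psi/2}\ell^*(1+\psi)|\psi'| .
\end{align*}
Substitute this in (\ref{int}), and take $\psi$ as the variable of integration on each side of $v$. The result is at most a constant times $\int_0^\infty(1+\psi)\psi^{-1/2}e^{-\psi/2}\dd\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

For $v\le2\sigma_0$, concavity of $g$ gives
\begin{equation}\label{small}
J_\theta(v)\le E_vL(0,v)\le(v/\sigma_0)^2\ell(0)\le(v/\sigma_0)^2Kg(\sigma_0)\le4Kg(v).
\end{equation}
For $v\ge\sigma_0$ we have $\ell^*(0)\le2Kg(v)$. Also $M_\theta\le2\theta^{-1}\ell^*(0)B(0)$ by (\ref{tay}), and $\Pi_\theta\le e^{-\theta B(0)/2}$ by (\ref{psi}). Taking $\theta=1/\Lambda$ and maximizing over $B(0)$, we obtain $J\le3\Lambda^2K$.

\medskip\noindent\emph{Lower bound.}
By (\ref{sig}), $g(u+\sigma(u))\le2g(u+\sigma_0)$. Lemma \ref{l2} therefore gives $\rho_2(g)\gtrsim K$.

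Let $\theta=\min(1/2,11/\Lambda)$, so that $1\le\theta\Lambda\le11$. A termwise comparison shows that
\[
J_{1/\Lambda}(v)\le(\theta\Lambda)^2J_\theta\bigl(v/(\theta\Lambda)\bigr).
\]
As $g$ is nondecreasing, it suffices to prove $J_\theta(v)/g(v)\lesssim\rho_2(g)$ for all $v$. With $\lambda_j=v/t_j$, put
\[
\pi_j=\frac{\theta\lambda_j}{1+\theta\lambda_j},\qquad
\Delta(v)=\sum_j(\pi_j-\theta\eta_j)=\sum_j\frac{\theta(1-\theta)\lambda_j^2}{(1+\lambda_j)(1+\theta\lambda_j)} .
\]
The function $\Delta$ is increasing, $\sum\pi_j^2\le2\Delta$, and $v(\log J_\theta)'(v)\le2-\Delta(v)/2$. So $J_\theta/g$ decreases once $\Delta>4$, and we may assume that $\Delta(v)\le4$. By (\ref{small}) we may also assume that $v>\sigma_0$.

Write $U=U(0)$. Under the probability law proportional to $z_je^{-\theta U/2}\dd P_v$,
\[
\theta U=\sum_k(\pi_k\zeta_k-\theta\eta_k),
\]
where the $\zeta$'s are independent, $\zeta_j\sim\chi^2_3$, and $\zeta_k\sim\chi_1^2$ for $k\ne j$. The mean of $\theta U$ lies in $[0,6]$, and its variance is at most $20$. Thus $|\theta U|\le11$ with probability at least $1-56/121>1/2$. Summing over $j$ in (\ref{JE}), we get
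\[
E_v\bigl[L(0,v);\,|\theta U|\le11\bigr]\ge\tfrac12e^{-11/2}J_\theta(v).
\]
On this event, (\ref{LZ}) gives $\log Z(0)\ge-11/(2\theta)\ge-11-\Lambda$. Since $g(v)/g(0)\ge e^{\Lambda-2}$, it follows that $Z(0)/g(0)\ge e^{-13}/g(v)$ there. Now (\ref{two2}) proves that $\rho_2(g)\gtrsim J$.

\medskip\noindent\emph{Upper bound.}
Fix the true value $v$. By the definition of $\hu$,
\begin{equation}\label{max}
Z(\hu)\ge[g(\hu)/g(v)]^a .
\end{equation}
Below, $\psi$, $B$, $\ell^*$, $d$ and $\lambda_j$ are evaluated at $\hu$ unless another argument is shown.

Suppose first that $\hu>v$, and use Lemma \ref{l3} with $\theta=1/a$. By (\ref{max}),
\[
L(\hu,v)\le\Xi\,\ell^*\sqrt\psi\,e^{-\psi/2}g(v)/g(\hu).
\]
Here $\ell^*\le Kg(\hu+\sigma_0)\le K(1+\sigma_0/\hu)g(\hu)$ and $\psi\lesssim B\le(\hu/\sigma_0)^2$. Therefore
\begin{equation}\label{up}
L(\hu,v)\lesssim\Xi\,Kg(v)\,e^{-\psi/4}\qquad(\hu>v).
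\end{equation}

Suppose next that $\hu<v$, and use Lemma \ref{l3} with $\theta=1/(8a)$. Let $\chi$ be the indicator of $\{\hu<\sigma_0\}$. By concavity and the bound $\sigma(\hu)\le2\max(\hu,\sigma_0)$,
\begin{equation}\label{gr}
g(v)/g(\hu)\le e^{\Lambda\chi}(1+2d),\qquad
d=\Bigl(\sum_j\lambda_j^2\Bigr)^{1/2}\le(1+\lambda_1)\sqrt{2B}.
\end{equation}
The first term of (\ref{psi}) shows that $\psi\ge\frac7{16}\log(1+\lambda_1)+\frac12\log\theta$. Thus $(1+\lambda_1)^{1/8}\lesssim e^{2\psi/7}$, and
\[
(1+2d)^{1/8}\sqrt\psi\,e^{-\psi/2}\lesssim e^{-\psi/8}.
\]
By (\ref{max}), $1\le Z(\hu)^\theta[g(v)/g(\hu)]^{1/8}$. Consequently
\begin{equation}\label{low}
L(\hu,v)\lesssim\Xi\,Kg(v+\sigma_0)\,e^{(\Lambda\chi-\psi)/8}\qquad(\hu<v).
\end{equation}

If $v\le2\sigma_0$, the event $\hu<v$ is covered by $L(\hu,v)\le L(0,v)$ and (\ref{small}). Let $v>2\sigma_0$. Then $g(v+\sigma_0)\le2g(v)$, and (\ref{up}), (\ref{low}) bound the expected loss by a multiple of $Kg(v)$ outside the event
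\[
\mathcal A=\{\hu<\sigma_0,\ \psi<\Lambda\}.
\]
On $\mathcal A$ we have $B\lesssim\Lambda$, and $\log[g(v)/g(\hu)]\lesssim\Lambda$ by (\ref{gr}). So (\ref{LZ}) and (\ref{max}) give $U(\hu)\le C\Lambda$. The ratio
\[
\frac{U(u)}{v-u}=\sum_j[W_j(u)z_j-W_j(v)]
\]
decreases in $u$, whence $U(\sigma_0)\le C\Lambda$ on $\mathcal A$. Since $\sigma_0\le t_1$ and $v>2\sigma_0$, we also have $L(\hu,v)\le L(0,v)\le16L(\sigma_0,v)$. Thus
\[
E_v[L(\hu,v);\mathcal A]\lesssim E_v\bigl[L(\sigma_0,v)e^{-U(\sigma_0)/(2\Lambda)}\bigr].
\]
The right-hand side is $J_{1/\Lambda}(v-\sigma_0)$ computed with $t_j+\sigma_0$ in place of $t_j$. Put $v'=(v-\sigma_0)/2$. Then $v'/t_j\le\lambda_j(\sigma_0)\le2v'/t_j$, and a termwise comparison bounds this quantity by $4J_{1/\Lambda}(v')\le4Jg(v)$. Hence $r(\delta_g,v)\lesssim(K+J)g(v)$, which completes the proof.\qed

\subsection{Proof of Theorem \ref{t2} and Corollary \ref{c1}}

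The first assertion is Theorem \ref{t1} with $g=V$. The columns of $A$ are now orthonormal, so the numbers $W_j(v)$ are the nonzero eigenvalues of
\[
H_v=A\operatorname{diag}(W_j(v))A^\T=V(v)^{-1}\bigl(\omega_i(v)1_{\{i=k\}}-\omega_i(v)\omega_k(v)\bigr)_{i,k}.
\]
From this and (\ref{or}), (\ref{blue}),
\[
V^2I=\Omega_2-2\Omega_3+\Omega_2^2,\qquad V'=\Omega_2,\qquad
\sum_jb_jW_j^3=-\frac{V''}2=\frac{\Omega_3-\Omega_2^2}{V}.
\]
Thus $\ell=V\kappa$. The weight $\omega_1(v)$ is nonincreasing, and
\begin{equation}\label{VI}
V^2I=\sum_i\omega_i^2(1-\omega_i)^2+\sum_{i\ne k}\omega_i^2\omega_k^2\ge(1-\omega)^2\Omega_2 .
\end{equation}

\medskip\noindent\emph{Part (a).}
If $\omega\le3/4$, then (\ref{VI}) gives $\kappa\le16\Omega_3/\Omega_2\le16\omega$, and
\begin{equation}\label{dV}
(\log V)'\le4\sqrt{\omega I}.
\end{equation}
By concavity,
\begin{equation}\label{V5}
V(v+\sigma_0)/V(v)\le V(\sigma_0)/V(0)\le1+4\sqrt\omega\le5 .
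\end{equation}
So $\Lambda\le4$ and $K+J\asymp K\asymp\kappa^*$.

\medskip\noindent\emph{Part (d).}
Let $u<u'$. By (\ref{sig}), $\sqrt{I(s)}\le2(s-u)I(s)$ for $s\ge u+\sigma(u)$, while the integral of $\sqrt I$ over $[u,u+\sigma(u)]$ is at most $1$. Hence
\[
\int_u^{u'}\sqrt{I(s)}\dd s\le1+2\int_u^{u'}(s-u)I(s)\dd s .
\]
By (\ref{B}) and (\ref{dV}), $\ell^*(u)\le\kappa^*V(v)\exp\{4\sqrt\omega\,(1+2B(u))\}$ for all $u$. Take $\theta=1/2$ in Lemma \ref{l3}. If $\omega$ is below a suitable absolute constant, then $\ell^*\lesssim\kappa^*V(v)e^{\psi/4}$. For REML, $Z(\hu)\ge1$, so $L(\hu,v)\lesssim\Xi\kappa^*V(v)$.

\medskip\noindent\emph{Part (b).}
Let $\omega>3/4$. Then $s_1^2S_2<1/3$ and $V(0)=(1-\omega)/S_2$. The first diagonal element and the trace of $H_0$ give
\begin{equation}\label{t1b}
\tfrac34S_2\le\frac1{t_1}\le\frac1{\sigma_0}\le\sum_j\frac1{t_j}\le2S_2 .
\end{equation}
The sum of the principal minors of $H_0$ of order two is
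\[
\sum_{j<k}\frac1{t_jt_k}=\frac3{S_1}\sum_{i<j<k}(s_is_js_k)^{-2}.
\]
It is at most $3S_2S_3$. The terms with $i=1$ show that it is at least $\frac32\omega S_2S_3\ge S_2S_3$. Consequently
\begin{equation}\label{t2b}
\sum_{j\ge2}\frac1{t_j}\le4S_3,\qquad
\prod_j\Bigl(1+\frac u{t_j}\Bigr)\gtrsim(1+uS_2)(1+uS_3).
\end{equation}

Since $(\sigma_0^{-1}+S_2)^{-1}\le V(\sigma_0)\le\sigma_0+s_1^2$, we have $V(\sigma_0)\asymp1/S_2$ and $\Lambda\asymp\Lambda_1$. The function $N(v)=v/V(v)$ increases and $N(v)/v$ decreases. So replacing $\Lambda_1$ by $\Lambda$ changes $\Psi$ only by a bounded factor. The value at $u=1/S_2$ shows that $\Psi\gtrsim1$. The upper bound on $\Psi$ in (b) follows from $N(v)\le\min(n,2+vS_3)$.

Next, $K\asymp1$. Indeed, by (\ref{blue}) and the inequality $\sigma W_j\le1$,
\[
V(v+\sigma(v))\ge\sigma(v)\sum_jb_jW_j(v)W_j(v+\sigma(v))\ge\ell(v)/2,
\]
so $K\le4$. On the other hand, at $v=0$,
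\[
\Omega_3-\Omega_2^2=\sum_{i<k}\omega_i\omega_k(\omega_i-\omega_k)^2\ge\omega(1-\omega)/4,
\]
which gives $\ell(0)\gtrsim\sigma_0^2S_2\asymp V(\sigma_0)$.

It remains to show that $1+J\asymp\Psi$. Let $\theta=1/\Lambda$, $v=\Lambda u$ and $D(v)=[V(v)-V(0)]/v$. Then $0\le D(v)\le\min\{1,V(v)/v\}$, and by (\ref{blue})
\[
M_\theta(v)=\frac{v[D(u)-D(v)]}{1-\theta}.
\]
Therefore $M_\theta(v)/V(v)\le2\min\{N(v),\Lambda\}$. As $\Pi_\theta$ decreases,
\[
J\le2\sup\{N(v)\Pi_\theta(v):N(v)\le\Lambda\}.
\]
For such $v$, $\sum_jv/(v+t_j)=v\operatorname{tr}H_v\le N(v)\le\Lambda$. Hence $\Pi_\theta(v)\le e^{1/2}\prod_j(1+u/t_j)^{-1/2}$, and (\ref{t2b}) gives $J\lesssim\Psi$.

Conversely, by the two monotonicity properties of $N$, the supremum defining $\Psi$ may be restricted to $1/S_2\le u\le1/S_3$ at the cost of a factor $2$. In this range $N(u)\le3$ and $V(0)\le u/4$, so $D(u)\ge1/12$. Thus
\[
N(v)/12\le1+M_\theta(v)/V(v).
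\]
By (\ref{t1b}) and (\ref{t2b}), $\Pi_\theta(v)\ge e^{-2}(1+2uS_2)^{-1/2}$ in the same range. It follows that $\Psi\lesssim1+J$.

\medskip\noindent\emph{Part (c).}
The estimator $x_1$ has variance $v+s_1^2\le nV(v)$. For the limit, use (\ref{two}) with $u=0$. By sign symmetry, $L(0,v)$ may be replaced there by $(\hat\mu_0-\hat\mu_v)^2$. As $s_1\to0$, $V(0)\to0$ and $\hat\mu_0\to x_1$, while in a fixed basis the contrasts have positive limiting densities. Fatou's lemma gives
\[
\liminf\rho\ge(1-\alpha)\Bigl[\sum_{i\ge2}\frac v{v+s_i^2}\Bigr].
\]
Now let $\alpha\to0$ and $v\to\infty$.

\medskip\noindent\emph{Corollary \ref{c1}.}
Sufficiency follows from (a) and (d). Suppose that $\omega\ge1/k$ along a subsequence, for a fixed integer $k$. By (b) we may assume that $\omega\le3/4$. Since $\omega_1(v)\to1/n$ as $v\to\infty$, for large $n$ there is $v$ with $1/\omega_1(v)=k+1/2$. At this $v$ the numbers $q_i=\omega_i/\omega_1\in(0,1]$ have a half-integer sum, so $\sum q_i(1-q_i)\ge1/4$ by concavity. This means that $\omega_1-\Omega_2\ge\omega_1^2/4$. Therefore
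\[
\kappa(v)\ge\Omega_3-\Omega_2^2=\sum_i\omega_i(\omega_i-\Omega_2)^2\ge\omega_1(v)^5/16,
\]
and $\rho$ stays away from zero by (a).\qed

\subsection{Proof of Theorem \ref{t3}}

The lower bound is Lemma \ref{l2}, because $g_R$ decreases. For all $v$, $j$ and $k$,
\[
\frac{W_k(v)}{W_j(v)}\ge\frac{t_j}{t_j+t_k}=\frac{W_k(t_j)}{2W_j(t_j)} .
\]
Since $\nu_j=I(t_j)/W_j(t_j)^2$, this yields
\begin{equation}\label{nu}
I(v)\ge\frac{\nu_j}4W_j(v)^2,\qquad
\frac{b_jW_j(v)}{g_R(v)}\le\frac{2b_jW_j(t_j)}{g_R(t_j)}\le\frac{2\nu_j\ell(t_j)}{g_R(t_j)}\le2\nu_jK_R .
\end{equation}
As $\nu_j\ge j$, fewer than $\nu_0$ indices are omitted from the estimator. By (\ref{reg}) and (\ref{nu}), they contribute at most $2\nu_0^2K_R$ to the $R$-risk.

For the retained indices, apply Lemma \ref{l3} with $\theta=1/2$ and with the omitted $b_j$ set to zero. Let $L$ and $\ell^*$ refer to these coefficients. If $u>v$, then $\ell^*(u)\le K_Rg_R(v)$. If $u<v$ and $j$ is the smallest retained index, then $\ell^*(u)\le(1+\lambda_j)^3K_Rg_R(v)$, because $I$ decreases. By (\ref{B}) and (\ref{nu}),
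\[
B(u)\ge\frac{\nu_0}4[\log(1+\lambda_j)-1].
\]
Choose the absolute constant $\nu_0$ so large that this implies $(1+\lambda_j)^3\lesssim e^{\psi(u)/4}$. Since $Z(\hu)\ge1$, in both cases
\begin{equation}\label{Rt}
L(\hu,v)\lesssim\Xi\,K_Rg_R(v)\,e^{-\psi(\hu)/8}.
\end{equation}
Taking expectations finishes the proof.\qed

\subsection{Proof of Theorem \ref{t4}}

Put $\varepsilon=\sigma_0/t_1$, and let $g$ stand for $g_R$ in part (b). By (\ref{sig}), $\sigma(v)W_j(v)\le\varepsilon$ and $\sigma(v)\le\sigma_0+\varepsilon v$. In part (a) this implies
\[
g(v+\sigma(v))/g(v)\le(1+\varepsilon)g(\sigma_0)/g(0).
\]
Hence in both parts, for fixed $T$,
\begin{equation}\label{slow}
W_j(u)/W_j(v)\to1,\qquad g(u)/g(v)\to1,
\end{equation}
uniformly in $j$, $v$ and $u\ge0$ with $|u-v|\le T\sigma(v)$. All $o(1)$ terms below are uniform in $j$ and $v$.

For the lower bound we use the van Trees inequality \cite{gl}. For a smooth family with information $i(u)$ and a smooth prior density $q$ vanishing at the ends of its interval, it states that
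\[
\int E_u(\hat\phi-\phi(u))^2q(u)\dd u\ge\frac{(\int\phi'q)^2}{\int iq+\int q'^2/q}.
\]
By (\ref{reg}), $r(\delta,u)=\sum_jb_j(u+t_j)E_u^{(j)}[w_j-W_j(u)]^2$. The family $P_u^{(j)}$ has information $I(u)/2+W_j(u)^2$. Take $\phi=W_j$ and the squared cosine prior on $[v,v+T\sigma(v)]$, for which $\int q'^2/q=4\pi^2I(v)/T^2$. By (\ref{slow}),
\[
\rho(g)\ge\frac{1+o(1)}{1/2+4\pi^2/T^2}\,\sup_v\frac{\ell(v)}{g(v)},
\]
and $T$ is arbitrary.

For the upper bound, let $\hat h=(\hu-v)/\sigma(v)$. In part (b), $\nu_j\ge\varepsilon^{-2}$, so eventually the estimator of Theorem \ref{t3} is REML. In part (a), $\Lambda$ and $g(v+\sigma_0)/g(v)$ are bounded. If $|\hat h|>T$, then $B(\hu)\ge T^2/2-o(1)$ by (\ref{B}) and (\ref{slow}). Thus (\ref{up}), (\ref{low}) and (\ref{Rt}) show that eventually
\[
E_v[L(\hu,v);|\hat h|>T]\lesssim e^{-cT^2}g(v)\sup(\ell/g),
\]
with $c>0$ depending only on $a$.

For $u=v+h\sigma(v)\ge0$ with $|h|\le T$, Taylor's formula gives, under each $P_v^{(j)}$ and uniformly in $h$,
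\[
\log Z(u)=h\zeta-h^2/4+O_P(\varepsilon),\qquad \zeta=\tfrac12\sigma(v)\sum_kW_k(v)(z_k-1).
\]
Here $E_v^{(j)}\zeta^2=1/2+o(1)$. The penalty changes by $o(1)$ over this interval. So on $\{|\hat h|\le T\}$, $\hat h$ differs by $o_P(1)$ from the projection of $2\zeta$ onto an interval containing zero. By bounded convergence,
\[
E_v^{(j)}[\hat h^2;|\hat h|\le T]\le2+o(1).
\]
On the same event, $L(\hu,v)=(1+o(1))\hat h^2\sigma(v)^2\sum_jb_jW_j(v)^3z_j$. This event therefore contributes at most $(2+o(1))\ell(v)$ to the regret. Letting $T\to\infty$ proves (a) and (b).

Finally, for the common mean, $\sum_i(s_1/s_i)^4=\Omega_2/\omega^2\le1/\omega$, with $\Omega_2$ taken at $v=0$. If this sum diverges, then $\omega\to0$, and $V(\sigma_0)/V(0)\to1$ by (\ref{V5}). By (\ref{VI}) and the inequality $t_1\ge s_1^2$, also $\varepsilon\le\omega/[(1-\omega)\sqrt{\Omega_2}]\to0$.\qed

\end{document}
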